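\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\gN}{\gamma_{\rm NLP}}
\newcommand{\Ord}{\mathcal{O}}

\title{Next-to-leading power threshold resummation for Drell-Yan production beyond the leading logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the next-to-leading logarithms (NLL) at next-to-leading power (NLP) in the $q\bar q\to\gamma^*+X$ channel of Drell-Yan production at threshold. Starting from the bare NLP factorization formula, whose convolutions diverge in four dimensions, we show that the $1/N$ term in the logarithm of the Mellin-space cross section is single-logarithmic to all orders, as conjectured by Moch and Vogt. Its highest tower, $(\alpha_s\ln N)^n/N$, is fixed by the quark splitting function alone. This determines the previously unknown four-loop coefficient. With the standard large-$x$ form of the splitting function, which has been verified to four loops, the tower sums to a logarithm and a dilogarithm. The same form yields a finite all-order formula for the NLP cross section and the leading pole of the NLP collinear function at every loop order.
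\end{abstract}

\section{Introduction}

A factorization formula for the Drell-Yan (DY) process at next-to-leading power (NLP) in the threshold expansion was obtained in \cite{BBJV,Jask} within soft-collinear effective theory (SCET), and checked at two loops in \cite{BJV}. It holds for bare quantities only, because the convolution of the collinear and soft functions diverges once they are expanded around four dimensions. This has prevented its use for resummation beyond the leading logarithms (LL). Here we derive the next-to-leading logarithmic (NLL) resummation from it.

We study $q\bar q\to\gamma^*(Q)+X$ for $z=Q^2/\hat s\to1$. Let $\Delta(N)=\int_0^1dz\,z^{N-1}\Delta(z)$ be the $\overline{\rm MS}$ coefficient function at $\mu=Q$, normalized to one at tree level. With $a=\alpha_s(Q)/(4\pi)$ and $L=\ln N+\gamma_E$, we write
\begin{equation}\label{eq:defR}
\Delta(N)=F(a,L)\left[1+\frac{R(a,L)}{N}+\Ord(N^{-2})\right],\qquad
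R=\sum_{n\ge1}\sum_{j\ge0}R_{nj}\,a^nL^j ,
\end{equation}
where the error term is understood up to logarithms. The leading-power (LP) factor $F$ is well understood \cite{LP}, and the LL resummation at NLP \cite{LL1,LL2} requires only $R_{11}=8C_F$. We show that $R_{nj}=0$ for $j>n$, and accordingly call the terms with $j=n$ NLL and those with $j=n-1$ NNLL. Our main result is the NLL function
\begin{equation}\label{eq:main}
h(\tau)\equiv\sum_{n\ge1}R_{nn}(aL)^n=-\frac{4C_F}{\beta_0}\ln(1-2\tau)
-\frac{32C_F^2}{\beta_0^2}\left[\tau+{\rm Li}_2\!\left(\frac{-\tau}{1-2\tau}\right)\right],
\qquad \tau=\beta_0aL .
\end{equation}

What was known beyond LL in this channel rests on patterns seen at fixed order. Moch and Vogt \cite{MV} conjectured that the physical evolution kernel is single-logarithmic. With three-loop data this predicts the three highest logarithms of $\Delta(z)$ at every order \cite{dFMMV}. The fourth depends on a constant $\xi^{(4)}$, equivalent to $R_{44}$, which was left open in \cite{DMV} and estimated there, for Higgs production, as $670\pm300$. Exponentiated ans\"atze were proposed in \cite{LMS,AMR,AMRST}. In the most complete of them \cite{AMR,AMRST}, each $R_{nn}$ contains a new constant to be taken from an $n$-loop cross section. For deep-inelastic scattering (DIS) the analogous coefficients were obtained in \cite{Grunberg,ASV}. Recent SCET work on renormalization and endpoint factorization at NLP has addressed the off-diagonal channels \cite{offdiag}.

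Our tool is the cancellation of poles between momentum regions. This idea is due to earlier work: see \cite{FR} at LP, \cite{ASV,Vogt,BGJSVW} for DIS and off-diagonal channels, and \cite{Anast} for Higgs production at three loops. In diagonal DY the number of regions is an obstacle, since $2n-1$ different powers of $(1-z)^{-\eps}$ occur at $n$ loops. We show that only $n$ of them survive in the ratio of NLP to LP, and then solve the cancellation conditions to all orders.

Section~\ref{sec:inputs} states the published results on which we rely. Section~\ref{sec:hard} removes the hard scale, and Section~\ref{sec:resum} contains the resummation. Sections~\ref{sec:coll} and \ref{sec:end} treat the collinear function, the fixed-order checks and the endpoint divergence.

\section{Formalism and inputs}\label{sec:inputs}

We work in $d=4-2\eps$ dimensions. All statements concern formal power series in the coupling. With $t=\ln\mu^2$, the renormalized coupling obeys
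\begin{equation}\label{eq:run}
\frac{da(t)}{dt}=\beta_\eps(a(t)),\qquad \beta_\eps(a)=\beta(a)-\eps a,\qquad
\beta(a)=-\beta_0a^2-\dots,
\end{equation}
where $\beta_0=\frac{11}{3}C_A-\frac23n_f$. It is a series $a(t)=x(t)+\Ord(x^2)$ in $x(t)=a_0e^{-\eps t}$, with $a_0$ the bare coupling in $\overline{\rm MS}$ normalization. Integrals from $-\infty$ are defined term by term, $\int_{-\infty}^tdt'\,x^n(t')=-x^n(t)/(n\eps)$. The hard, collinear and soft scales are
\begin{equation}
t_h=\ln Q^2,\qquad t_c=t_h-L,\qquad t_s=t_h-2L .
\end{equation}
We write $a=a(t_h)$, $a_s=a(t_s)$, $x_c=x(t_c)$ and $x_s=x(t_s)$. The subscript $s$ always means ``soft''. We use three inputs.

\paragraph{(F) Bare factorization \cite{BBJV,Jask}.}
Through NLP, the bare cross section $\hat\Delta(z)=\hat\sigma(z)/[(1-\eps)z]$ receives contributions only from the LP SCET current and its time-ordered products with power-suppressed Lagrangians. Let $C$ be the bare coefficient of this current, $H=|C|^2$ and $\Omega=Q(1-z)$. Then
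\begin{equation}
\hat\Delta(z)=H(Q^2)\,QS_{\rm DY}(\Omega)+\hat\Delta^{kin}(z)+\hat\Delta^{dyn}(z).
\end{equation}
The kinematic term comes from expanding the phase space and the argument of $H(\hat s)$, and it contains no collinear loops. For incoming momenta $p_a$ and $p_b$, the dynamical term is
\begin{align}\label{eq:bare}
\hat\Delta^{dyn}={}&-\frac{2Q}{1-\eps}
\left[\frac{\slashed n_-}{4}\gamma_{\perp\rho}\frac{\slashed n_+}{4}\gamma_\perp^\rho\right]_{\beta\gamma}
\int d(n_+p)\,C(n_+p\,n_-p_b)\,C^*(\hat s)\nonumber\\
&\times\sum_{i=1}^5\int\{d\omega_j\}\,J_{i,\gamma\beta}(n_+p,n_+p_a;\{\omega_j\})\,S_i(\Omega;\{\omega_j\})+{\rm h.c.}
\end{align}
The convolutions of the collinear functions $J_i$ with the soft functions $S_i$ are performed in $d$ dimensions. Only $S_1$ is non-zero at one loop:
\begin{equation}\label{eq:S1}
S_1^{(1)}=2C_Fa_0\,\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\,
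\omega^{-1-\eps}(\Omega-\omega)^{-\eps},\qquad 0<\omega<\Omega .
\end{equation}

\paragraph{(M) Mass factorization.}
Let $\gamma(N)=\gamma_{\rm LP}+\gN/N+\dots$ be the Mellin transform of the splitting function $P_{qq}$, for evolution in $t$. Parton mixing affects the $q\bar q$ channel only at order $1/N^2$ (see Sec.~2 of \cite{AMR}). Up to such terms,
\begin{equation}\label{eq:mass}
\hat\Delta(N)=\Delta(N;\eps)\,\exp\left[2\int_{-\infty}^{t_h}dt\,\gamma(N,a(t))\right],
\end{equation}
and $\Delta(N;\eps)$ is finite. We call an expression \emph{finite} if its expansion in $a$ at fixed $L$ has no poles in $\eps$.

\paragraph{(P) The splitting function at large $N$.}
Let $A=\sum_nA_na^n$ and $B=3C_Fa+\dots$ be the coefficients of $1/(1-z)_+$ and $\delta(1-z)$ in $P_{qq}(z)$, with $A_1=4C_F$ and $A_2=8C_F[(\frac{67}{18}-\zeta_2)C_A-\frac59n_f]$. Then
\begin{equation}\label{eq:recip}
\gN(a,L)=-A^2L+D,\qquad D=A\left(B+\frac{\beta(a)}{a}-\frac12\right).
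\end{equation}
This is a consequence of reciprocity \cite{DMS,BK}, and it has been established by direct calculation through four loops \cite{MVV,GMST}. At higher orders it rests on conformal arguments \cite{BK,ABL} and is still regarded as a conjecture in QCD. We therefore indicate which results use (P).

\section{Factorization of the hard scale}\label{sec:hard}

Derivatives of the hard coefficient appear in $\hat\Delta^{kin}$. They also appear in (\ref{eq:bare}), because $J_1$ contains the derivative of a delta function. We first show that they cancel to all orders:
\begin{equation}\label{eq:hardfact}
\hat\Delta(z)=H(Q^2)\;\hat\Delta(z)\big|_{C=1}\qquad\text{through NLP.}
\end{equation}

Let $O^\rho=\bar\chi_{\bar c}\gamma_\perp^\rho\chi_c$ be the local current before the decoupling transformation. Let $P^\mu$ and $\bar P^\mu$ be the soft-covariant derivative $iD_s^\mu$ acting on its collinear and anticollinear building block, respectively. The LP current is $C(n_+P\,n_-\bar P)\,O^\rho$. The field redefinition that accompanies the multipole expansion \cite{BF} turns the two large derivatives into ordinary ones, which gives the form used in \cite{BBJV}.

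Since $O^\rho$ is a colour singlet, $P+\bar P$ is the total derivative $i\partial$. In the power counting $\lambda=\sqrt{1-z}$, both $n_-P\,n_+\bar P$ and the commutators of soft-covariant derivatives are $\Ord(\lambda^4)$. Dropping them,
\begin{equation}
-\partial^2=n_+P\,n_-\bar P+\delta,\qquad
\delta=n_+P\,n_-P+n_-\bar P\,n_+\bar P+(P_\perp+\bar P_\perp)^2=\Ord(\lambda^2),
\end{equation}
and therefore
\begin{equation}\label{eq:Cexp}
C(n_+P\,n_-\bar P)\,O^\rho=C(-\partial^2)\,O^\rho-C'(n_+P\,n_-\bar P)\,\delta\,O^\rho .
\end{equation}

The last term is already of order $\lambda^2$, so its matrix element is needed only with the LP Lagrangian. The decoupling transformation $\chi_c=Y_+\chi_c^{(0)}$ \cite{BPS} turns $n_-P$ and, at this order, $P_\perp$ into ordinary derivatives of $\chi_c^{(0)}$. The decoupled collinear sector contains only the incoming quark, so these derivatives give $n_-p_a=0$ and $p_{a\perp}=0$. The same holds for $n_+\bar P$ and $\bar P_\perp$. Hence the last term of (\ref{eq:Cexp}) does not contribute.

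In the matrix element of the first term, with all Lagrangian insertions included, translation invariance replaces $-\partial^2$ by the photon virtuality. This equals $Q^2$ for every final state, which proves (\ref{eq:hardfact}). For one soft gluon the statement is the Low-Burnett-Kroll theorem \cite{LBK} for the hard region.

The cancellation can be seen explicitly at lowest order. The tree-level collinear function \cite{BBJV} is
\begin{equation}
J_1^{(0)}=\left(-\frac1{n_+p_a}+2\frac{\partial}{\partial n_+p}\right)\delta(n_+p-n_+p_a).
\end{equation}
It produces the term $-4Q^2H'\int d\omega\,S_1^{(1)}$ in (\ref{eq:bare}). The expansion of $H(\hat s)$ produces $Q^2H'\,\Omega S_{\rm DY}^{(1)}$. The two cancel, since
\begin{equation}
\Omega S_{\rm DY}^{(1)}=8C_Fa_0\,\Omega^{-2\eps}\,\frac{e^{\eps\gamma_E}\Gamma(-\eps)}{\Gamma(1-2\eps)}=4\int d\omega\,S_1^{(1)} .
\end{equation}

We now set $C=1$. By boost invariance, the non-integer mass dimension of an $m$-loop collinear function is carried by the products $n_+p_a\,\omega_j$. That of a $k$-loop soft function is carried by $\Omega$ and the $\omega_j$. After the rescaling $\omega_j\to\Omega\,\omega_j$, every NLP term is therefore a function of $\eps$ times
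\begin{equation}
\left[a_0(Q\Omega)^{-\eps}\right]^m\left[a_0\,\Omega^{-2\eps}\right]^k .
\end{equation}
Here $k\ge1$, because $z<1$ requires soft radiation. Mellin moments follow from
\begin{equation}\label{eq:mellin}
\int_0^1dz\,z^{N-1}(1-z)^{\eta-1}=\Gamma(\eta)\,N^{-\eta}\left[1+\frac{\eta(1-\eta)}{2N}+\dots\right].
\end{equation}
The LP term gives a series $\tilde S(x_s)=1+\Ord(x_s)$, together with a $1/N$ correction that has $m=0$ and $k\ge1$. Dividing by $\tilde S$, we obtain
\begin{equation}\label{eq:Rhat}
\hat\Delta(N)=H(Q^2)\,\tilde S(x_s)\left[1+\frac{\hat R}{N}+\dots\right],\qquad
\hat R=\sum_{m\ge0}\sum_{k\ge1}\rho_{mk}(\eps)\,x_c^m\,x_s^k .
\end{equation}
No assumption is made about the order of the poles of $\rho_{mk}$. The $1/N$ term in the logarithm of (\ref{eq:mass}) reads
\begin{equation}\label{eq:Rmass}
\hat R=R(a,L;\eps)+2\int_{-\infty}^{t_h}dt\,\gN(a(t),L).
\end{equation}

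\section{Resummation at next-to-leading power}\label{sec:resum}

We state the results first and derive them in the following subsections. They are expressed through the variable
\begin{equation}\label{eq:u}
u=\int_{t_s}^{t_c}dt\,a(t)
\end{equation}
and the $1/N$ term of the physical evolution kernel, $K=2\gN+\beta(a)\,\partial_aR$. Inputs (F) and (M) imply the following two statements.

\begin{itemize}
\item[(i)] There is a power series $\kappa$ with $N$-independent coefficients such that $K=a_s\,\kappa(a_s,u)$. At order $a^n$, both $K$ and $\gN$ have degree at most $n-1$ in $L$, and $R$ has degree at most $n$.

\item[(ii)] Let $p_j$ be the coefficient of $a^{j+1}L^j$ in $\gN$, and let $p(y)=\sum_{j\ge0}p_jy^j$. The NLL function is
\begin{equation}\label{eq:hgen}
h(\tau)=\frac{2}{\beta_0}\int_0^\tau\frac{ds}{s}\left[p\!\left(\frac{s}{\beta_0}\right)
-\frac{1}{1-2s}\;p\!\left(\frac1{\beta_0}\ln\frac{1-s}{1-2s}\right)\right].
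\end{equation}
\end{itemize}
With (P) in addition, we have a third.
\begin{itemize}
\item[(iii)] The function $h$ is given by (\ref{eq:main}). To all logarithmic orders,
\begin{equation}\label{eq:finite}
R=2\int_{t_h}^{t_s}dt\,\gN(a(t),L)-2E(a_s,L)+a_s\,w(a_s,u).
\end{equation}
Here $w$ is a power series with $N$-independent coefficients and $w(0,0)=0$, and
\begin{equation}\label{eq:E}
E(a_s,L)=\sum_{k\ge1}\frac{L^{k+1}}{(k+1)!}\int_0^{a_s}db\;A(b)\,\partial_b\big[\beta(b)\partial_b\big]^{k-1}A(b).
\end{equation}
\end{itemize}

\subsection{Finite functions of the collinear and soft scales}

Let $\mathcal F$ be the set of power series in $x_c$ and $x_s$ that vanish at $x_s=0$ and whose coefficients are Laurent series in $\eps$ with poles of finite order. By (\ref{eq:Rhat}), $\hat R\in\mathcal F$. We shall use the Taylor expansion
\begin{equation}\label{eq:taylor}
f(a(t+\ell))=\sum_{k\ge0}\frac{\ell^k}{k!}\,\big[\beta_\eps(b)\partial_b\big]^kf(b)\Big|_{b=a(t)} .
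\end{equation}
It shows that $a_s$ and $u$ are finite, and that finiteness can equally be tested by expanding in $a_s$ instead of $a$.

\medskip\noindent
\textbf{Lemma.} \emph{Every $X\in\mathcal F$ has a unique representation}
\begin{equation}
X=a_s\sum_{i,j\ge0}f_{ij}(\eps)\,a_s^i\,u^j
\end{equation}
\emph{with $L$-independent Laurent series $f_{ij}$. It is finite if and only if no $f_{ij}$ has a pole.}

\medskip\noindent
\emph{Proof.} Both $a_s$ and $u$ are power series in $x_s$ and $x_c$ with $L$-independent coefficients. Their linear terms are $x_s$ and $(x_s-x_c)/\eps$. The change of variables is therefore invertible over the field of Laurent series. Since $a_s/x_s$ is an invertible series, divisibility by $x_s$ is the same as divisibility by $a_s$. This gives existence and uniqueness.

If no $f_{ij}$ has a pole, then $X$ is finite because $a_s$ and $u$ are. Otherwise, let $n$ be the smallest value of $i+j$ at which a pole occurs. Let $q\ge1$ be the highest pole order among the $f_{n-j,j}$, and let $c_j$ be their coefficients of $\eps^{-q}$. The terms with $i+j<n$ are finite, and those with $i+j>n$ start at order $a_s^{n+2}$. Moreover,
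\begin{equation}
u=a_s\,\frac{1-e^{-\eps L}}{\eps}+\Ord(a_s^2).
\end{equation}
The coefficient of $a_s^{n+1}\eps^{-q}$ in $X$ is thus the non-zero polynomial $\sum_jc_jL^j$, and $X$ is not finite. \hfill$\square$

\subsection{The evolution kernel}

Differentiate $\hat R$ with respect to $\ln Q^2$ at fixed $a_0$ and $N$. This multiplies $\rho_{mk}$ by $-(m+k)\eps$, so the derivative lies in $\mathcal F$. By (\ref{eq:Rmass}) it equals $2\gN+\beta_\eps\,\partial_aR$, which is finite. The lemma gives
\begin{equation}\label{eq:master}
2\gN(a,L)+\beta_\eps(a)\,\partial_aR(a,L;\eps)=a_s\,\kappa(a_s,u;\eps),
\end{equation}
where $\kappa$ is a power series in all three arguments.

Equation (\ref{eq:master}) is an identity between power series in $a$ and $\eps$, with coefficients polynomial in $L$. We may therefore substitute $\eps=\beta(a)/a$. This is the critical dimension, which was used in a related way in \cite{BK}. There $\beta_\eps(a)=0$, so all terms with $k\ge1$ in (\ref{eq:taylor}) vanish when we expand about $t_h$. Hence $a_s\to a$ and $u\to aL$. Evaluating (\ref{eq:master}) at this value of $\eps$, and also at $\eps=0$, we find
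\begin{equation}\label{eq:two}
2\gN(a,L)=a\,\kappa\big(a,aL;\beta(a)/a\big),\qquad K=a_s\,\kappa(a_s,u;0).
\end{equation}
The splitting function and the physical kernel are thus given by the same function $\kappa$.

In four dimensions, $a_s/a$ and $u$ contain at most one power of $L$ for each power of $a$. The bounds on $\gN$ and $K$ in (i) therefore follow from (\ref{eq:two}). The difference $K-2\gN$ starts at order $a^2$. Integrating $\partial_aR=(K-2\gN)/\beta(a)$ with $R|_{a=0}=0$ gives $R_{nj}=0$ for $j>n$. This proves (i), and with it the conjecture of \cite{MV} for DY at order $1/N$.

\subsection{The NLL exponent}

The first equation in (\ref{eq:two}) gives $\kappa(0,y;0)=2p(y)$. The highest logarithms of the second are then
\begin{equation}\label{eq:KNLL}
K\simeq2a_s\,p(u),\qquad a_s\simeq\frac{a}{1-2\tau},\qquad u\simeq\frac1{\beta_0}\ln\frac{1-\tau}{1-2\tau},
\end{equation}
where $\simeq$ drops terms of relative order $a$ at fixed $\tau$. To the same accuracy, $\gN\simeq a\,p(\tau/\beta_0)$ and $\beta\,\partial_aR\simeq-\beta_0a\,\tau h'(\tau)$. Inserting these into the definition of $K$ and integrating proves (\ref{eq:hgen}).

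Input (P) gives
\begin{equation}\label{eq:p}
p(y)=-2C_F-16C_F^2\,y .
\end{equation}
The integral in (\ref{eq:hgen}) is then done with
\begin{equation}
\frac{d}{ds}\,{\rm Li}_2\!\left(\frac{-s}{1-2s}\right)=-\frac{1}{s(1-2s)}\ln\frac{1-s}{1-2s},
\end{equation}
and the result is (\ref{eq:main}). This uses only a small part of (P), namely that the $n$-loop splitting function has no $\ln^{n-1}(1-z)$ term at NLP for $n\ge3$.

For $n\ge2$ the expansion coefficients are
\begin{equation}\label{eq:Rnn}
R_{nn}=\frac1n\left[2^{n+2}C_F\beta_0^{n-1}+\xi^{(n)}C_F^2\beta_0^{n-2}\right],\qquad
\xi^{(n)}=2^{n+5}\sum_{k=1}^n\frac{1-2^{-k}}{k}.
\end{equation}
For $n\ge1$, the coefficient of $a^{n+1}L^n$ in $K$ is $-[2^{n+2}C_F\beta_0^n+\xi^{(n)}C_F^2\beta_0^{n-1}]$. The first values are
\begin{equation}\label{eq:xi}
\xi^{(1)}=32,\quad \xi^{(2)}=112,\quad \xi^{(3)}=\frac{896}{3},\quad
\xi^{(4)}=\frac{2152}{3},\quad \xi^{(5)}=\frac{24496}{15}.
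\end{equation}

In the bracket of (\ref{eq:hgen}), $p_n$ cancels at order $s^n$. Hence $R_{nn}$ depends only on $p_0,\dots,p_{n-1}$, that is, on the splitting function through $n$ loops. The four-loop result
\begin{equation}\label{eq:R44}
R_{44}=16\,C_F\beta_0^3+\frac{538}{3}\,C_F^2\beta_0^2
\end{equation}
therefore follows from (F), (M) and the explicit calculations \cite{MVV,GMST}, without any appeal to reciprocity.

To return to $z$ space, note from (\ref{eq:mellin}) that the LP distributions have the Mellin transform $F-(\partial_L+\partial_L^2)F/(2N)$. Subtracting this from (\ref{eq:defR}) and inverting gives
\begin{equation}\label{eq:zspace}
\Delta_{\rm NLP}(z)=\frac{e^{\gamma_E\partial_L}}{\Gamma(1-\partial_L)}
\left[F\,R+\frac12\big(\partial_L+\partial_L^2\big)F\right]_{L=-\ln(1-z)} .
\end{equation}
The coefficient $R_{nj}$ enters the tower $a^m\ln^{2m-r}(1-z)$ only if $2n-j\le r$. By (i), the towers $r=1,\dots,4$ involve only $R_{44}$ and coefficients with $n\le3$. These four towers are thus fixed to all orders by (\ref{eq:R44}), the three-loop cross section \cite{FO} and LP resummation.

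\subsection{The finite formula at NLP}

We now assume (P) and abbreviate $A[t]=A(a(t))$ and $D[t]=D(a(t))$. Define
\begin{equation}\label{eq:R0}
\hat R_0=2\int_{-\infty}^{t_s}dt\left\{D[t]-A[t]\int_t^{t+L}dt'\,A[t']\right\}.
\end{equation}
The integrand is a sum of monomials $x^m(t+L)\,x^k(t)$ with $k\ge1$ and $L$-independent coefficients. Each integrates to $-x_c^mx_s^k/[(m+k)\eps]$, so $\hat R_0\in\mathcal F$.

Adding and subtracting $L\,A[t]^2$ in the integrand gives
\begin{equation}
\hat R_0=2\int_{-\infty}^{t_s}dt\,\gN(a(t),L)-2E_\eps,\qquad
E_\eps=\int_{-\infty}^{t_s}dt\,A[t]\int_0^Ld\ell\,\big(A[t+\ell]-A[t]\big).
\end{equation}
In $E_\eps$ we insert (\ref{eq:taylor}) and change variables with $dt=db/\beta_\eps(b)$. The denominator cancels the leftmost factor $\beta_\eps$ in each term. What remains is (\ref{eq:E}) with $\beta$ replaced by $\beta_\eps$, which is finite. By (\ref{eq:Rmass}),
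\begin{equation}
\hat R-\hat R_0=R-2\int_{t_h}^{t_s}dt\,\gN(a(t),L)+2E_\eps .
\end{equation}
The left-hand side lies in $\mathcal F$ and the right-hand side is finite. The lemma therefore gives
\begin{equation}\label{eq:split}
\hat R=\hat R_0+a_s\,w(a_s,u;\eps)
\end{equation}
with a pole-free series $w$. The limit $\eps\to0$ is (\ref{eq:finite}). The one-loop cross section has $R=8C_FaL$, which is saturated by the first term of (\ref{eq:finite}), so $w(0,0;0)=0$. This proves (iii).

\section{Collinear function at all orders and fixed-order checks}\label{sec:coll}

In this section and the next we assume (P). Stripping off the colour generator and the unit spin matrix, we write
\begin{equation}
\int d(n_+p)\,J_1(n_+p,n_+p_a;\omega)=-\frac1{n_+p_a}\sum_{m\ge0}j_m(\eps)\left[a_0\,(n_+p_a\,\omega)^{-\eps}\right]^m .
\end{equation}
The real part is understood, since only it enters below. The known coefficients \cite{BBJV,Jask} are
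\begin{equation}\label{eq:j1}
j_0=1,\qquad j_1=-\frac{4C_F}{\eps}+5(C_A-C_F)+\Ord(\eps).
\end{equation}

For $m\ge1$, the coefficient $\rho_{m1}$ comes only from the convolution of $J_1$ with (\ref{eq:S1}). The spin trace and the hermitian conjugate in (\ref{eq:bare}) give the prefactor $4Q$. The $\omega$ integral is a Beta function, and after the Mellin transform we find
\begin{equation}\label{eq:rhom1}
\rho_{m1}=\frac{8C_F}{(m+1)\eps}\,\tilde\jmath_m,\qquad
\tilde\jmath_m=e^{-(m+1)\eps\gamma_E}\,\Gamma\big(1-(m+1)\eps\big)\,j_m=j_m\big[1+\Ord(\eps^2)\big].
\end{equation}
Define $G_m(\eps)$ by $\int_{-\infty}^tdt'A[t']=\sum_mG_m\,x^m(t)$. The coefficient of $x_c^mx_s$ in $\hat R_0$ is $8C_FG_m/[(m+1)\eps]$. The terms linear in $x_s$ in (\ref{eq:split}) thus read
\begin{equation}\label{eq:match}
8C_F\sum_{m\ge1}\frac{\tilde\jmath_m-G_m}{(m+1)\eps}\,x_c^m=w(0,u_c;\eps)-w(0,0;\eps),\qquad
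u_c=\int_{-\infty}^{t_c}dt\,a(t).
\end{equation}

Put $x_c=\eps v$ and let $\eps\to0$ at fixed $v$. The solution of (\ref{eq:run}) becomes
\begin{equation}\label{eq:scaling}
a(t_c)=\frac{\eps v}{1-\beta_0v}+\Ord(\eps^2),\qquad u_c=\frac{1}{\beta_0}\ln(1-\beta_0v)+\Ord(\eps).
\end{equation}
The right-hand side of (\ref{eq:match}) has a limit, so each $\eps^{m-1}(\tilde\jmath_m-G_m)$ tends to a constant $\sigma_m$. Therefore
\begin{equation}\label{eq:jm}
j_m=G_m+\frac{\sigma_m}{\eps^{m-1}}+\Ord(\eps^{2-m}),\qquad
G_m=-\frac{4C_F\,\beta_0^{m-1}}{m\,\eps^m}+\Ord(\eps^{1-m}).
\end{equation}
The $m$-loop collinear function has a pole of order $m$ rather than $2m$, and (\ref{eq:jm}) gives its coefficient.

The limit of (\ref{eq:match}) also expresses $w(0,u;0)$ as a series in $v=(1-e^{\beta_0u})/\beta_0$. For the physical value of $u$ in (\ref{eq:KNLL}) we have $v\simeq-a_sL$. Hence
\begin{equation}\label{eq:NNLL}
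a_s\,w(a_s,u)=8C_F\,a_s\sum_{m\ge1}\frac{\sigma_m}{m+1}\,(-a_sL)^m+\Ord(a^2)\qquad\text{at fixed }\tau .
\end{equation}
Together with (\ref{eq:finite}), this reduces NNLL resummation to the subleading poles of the single function $J_1$. Neither the other collinear functions nor any NLP soft function beyond one loop is needed.

We now compare with fixed-order results that were not used in deriving the respective predictions.

First, (\ref{eq:jm}) reproduces the pole in (\ref{eq:j1}), including the absence of a $C_A$ term. The finite part of (\ref{eq:j1}) then gives $\sigma_1=5(C_A-C_F)$.

Second, $\xi^{(1)}$, $\xi^{(2)}$ and $\xi^{(3)}$ in (\ref{eq:xi}) agree with the kernel in Eq.~(14) of \cite{DMV}, which applies to DY with $C_A\to C_F$. The new value $\xi^{(4)}\approx717$ lies within the range estimated there.

Third, Ref.~\cite{AMRST} encodes the exact results through three loops in constants $\varphi_n^{(k)}$. It writes $\frac12\ln\Delta(N)$, up to a constant, as the Mellin transform of
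\begin{equation}
\int_{Q^2}^{\Omega^2}\frac{d\mu^2}{\mu^2}\,P_{qq}(z)+\frac{\overline G}{1-z}
+\sum_{n,k}\left(\frac{\alpha_s(\Omega)}{4\pi}\right)^{\!n}\varphi_n^{(k)}\ln^k(1-z).
\end{equation}
Here $P_{qq}$ is truncated at NLP and taken without its delta function, plus prescriptions are implied, $\overline G=\Ord(a^2)$, $\varphi_1^{(0)}=A_1$ and $\varphi_1^{(1)}=0$. To NNLL accuracy the transform of the NLP terms amounts to $\ln(1-z)\to-L$. By (\ref{eq:mellin}), the $A/(1-z)$ term adds $\int_{t_h}^{t_s}dt\,A[t]-2A(a_s)$ to $R$. Comparison with (\ref{eq:finite}) gives, to this accuracy,
\begin{equation}\label{eq:dict}
2\sum_{n\ge2}a_s^n\left[\varphi_n^{(n)}(-L)^n+\varphi_n^{(n-1)}(-L)^{n-1}\right]=-2E+a_s\,w .
\end{equation}
From (\ref{eq:E}) and (\ref{eq:NNLL}) we predict
\begin{equation}
\varphi_n^{(n)}=-\frac{16\,C_F^2\,\beta_0^{n-2}}{n^2}\quad(n\ge2),\qquad
\varphi_2^{(1)}=2C_F\,\sigma_1=10\,C_F(C_A-C_F).
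\end{equation}
The value of $\varphi_2^{(1)}$ agrees with App.~B of \cite{AMRST}, as do
\begin{equation}
\varphi_2^{(2)}=-4C_F^2,\qquad \varphi_3^{(3)}=-\frac{176}{27}C_F^2C_A+\frac{32}{27}C_F^2n_f .
\end{equation}
In particular, the one-loop collinear function and the splitting function reproduce every NLP logarithm of the two-loop cross section, without the two-loop soft functions of \cite{BJV}.

Relation (\ref{eq:dict}) can also be read in the other direction. Its $a_s^3L^2$ term is $2\varphi_3^{(2)}=-A_1A_2+\frac83C_F\sigma_2$. This determines both poles of the two-loop collinear function,
\begin{equation}
j_2=-\frac{2C_F\beta_0}{\eps^2}+\frac1\eps\left(A_2+\frac{3\,\varphi_3^{(2)}}{4C_F}\right)+\Ord(\eps^0),
\end{equation}
in terms of the constant $\varphi_3^{(2)}$ listed in \cite{AMRST}.

\section{The endpoint divergence}\label{sec:end}

The convolution of the $m$-loop collinear function with (\ref{eq:S1}) behaves as $\int d\omega\,\omega^{-1-(m+1)\eps}$ at small $\omega$. It produces the factor $1/[(m+1)\eps]$ in (\ref{eq:rhom1}). This factor depends on the collinear loop order, so it cannot be reproduced by expanding the soft function first. That is the origin of the terms $\int d\omega\,\delta(\omega)\ln\omega$ found in \cite{BBJV,Jask}. The derivative with respect to $\ln Q^2$ removes exactly this factor.

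Equation (\ref{eq:R0}) has the form of such an endpoint integral. If we set $e^t=\Omega\,\omega$, the virtuality of the soft emission, then $e^{t+L}\sim Q\,\omega$ is the collinear virtuality. According to (\ref{eq:split}), subtracting this one integral removes all poles from the sum of the convolutions, normalized to the LP cross section. We never need to renormalize the individual $J_i$ and $S_i$, and we have not done so.

The subtraction also fixes the leading pole of every mixed region. In the limit (\ref{eq:scaling}), taken for both $x_c$ and $x_s$, the remainder $a_sw$ is $\Ord(\eps)$. Expanding (\ref{eq:R0}) then gives, for $m,k\ge1$,
\begin{equation}
\rho_{mk}=-\frac{32\,C_F^2\,\beta_0^{m+k-2}}{m\,(m+k)\,\eps^{m+k}}+\Ord(\eps^{1-m-k}).
\end{equation}
For $m=k=1$ this is the pole $-16C_F^2/\eps^2$ of the two-loop collinear contribution computed in \cite{BBJV,Jask}.

\section{Summary}

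We have shown that the bare NLP factorization formula suffices for resummation beyond the leading logarithms. The hard function factors out exactly, and the finiteness of the remaining two-scale function ties the physical kernel to the splitting function. Bare factorization and mass factorization alone give the single-logarithmic structure at order $1/N$ and the NLL formula (\ref{eq:hgen}). With the known four-loop splitting function they give (\ref{eq:R44}), which completes the four highest NLP towers to all orders.

The closed form (\ref{eq:main}), the finite formula (\ref{eq:finite}) and the poles (\ref{eq:jm}) of the collinear function rely in addition on the large-$N$ form (\ref{eq:recip}) beyond four loops. The NNLL resummation is reduced to the constants $\sigma_m$ but is not completed, since we have not determined them for $m\ge3$.

The resummation depends on the process only through the scale structure (\ref{eq:Rhat}) and the splitting function. We expect (\ref{eq:main}) to hold for $gg\to H$ with $C_F\to C_A$, but we have not derived the corresponding bare formula here.

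\end{document}
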